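\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{subproof}[1]{\par\noindent\textit{Proof of Claim~\ref{#1}.}\ }{\hfill$\diamond$\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Sp}{\mathbb S}

\begin{document}

\title{The Critical Window for Asymmetric Homomorphism Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
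\maketitle

\begin{abstract}
Bourneuf, Steiner, Thomass\'e and Wigderson proved that every $n$-vertex $\{C_3,C_5\}$-free graph with minimum degree at least $(\frac1{3t}+\eps)n$ admits a homomorphism to a $K_t$-free graph whose size depends only on $t$ and $\eps$, and that $\frac1{3t}$ is best possible. We remove $\eps$ from both the hypothesis and the conclusion. In particular, a single finite triangle-free graph receives a homomorphism from every $\{C_3,C_5\}$-free graph with minimum degree at least $n/9$.

More generally, we determine how far below the threshold bounded images persist: minimum degree $\frac n{3t}-D(n)$ suffices if and only if $D(n)\le n^{1-\Omega(1)}$. For $D(n)=n^{1-\gamma}$, the optimal size of the image lies between $2^{\Omega(1/\sqrt\gamma)}$ and $2^{O(1/\gamma)}$. For $t\ge5$ triangles need not be forbidden, and so $\delta_{\hom}(\{C_5\},\{K_t\})=\frac1{3t}$. We also determine the window for every larger odd girth. The upper bounds combine a stability argument with Mader's theorem on highly connected subgraphs.
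\end{abstract}

\section{Introduction}

A forbidden subgraph says little about a sparse graph, but it can dictate the global structure of a graph with large minimum degree. Questions of this kind tend to be answered in two stages. One first finds the minimum degree at which structure appears, up to an error of $\eps n$. One then asks what happens at this degree itself, and in a window of sublinear width around it.

The model case is the chromatic number of $n$-vertex triangle-free graphs. It is unbounded at minimum degree $(\frac13-\eps)n$ by a construction of Hajnal (see \cite{ErS}), and Thomassen \cite{T02} bounded it at minimum degree $(\frac13+\eps)n$. For the second stage, Brandt and Thomass\'e \cite{BT} showed that four colors suffice above $n/3$, and \L uczak and Thomass\'e \cite{LT} gave a bound at $n/3$. The chromatic number remains bounded at minimum degree $n/3-n^{1-\gamma}$ for every fixed $\gamma>0$; see Bourneuf, Charbit and Thomass\'e \cite[Theorem 44]{BCT}.

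A finer notion of structure asks for a homomorphism to a small graph that itself avoids prescribed subgraphs. For families $\mathcal F_1,\mathcal F_2$ of graphs, the \emph{asymmetric homomorphism threshold} $\delta_{\hom}(\mathcal F_1,\mathcal F_2)$ is the infimum of those $c$ for which some finite $\mathcal F_2$-free graph receives a homomorphism from every $\mathcal F_1$-free graph $G$ with $\delta(G)\ge c|V(G)|$. In the symmetric case $\mathcal F_1=\mathcal F_2$, the threshold is $\frac13$ for $\{C_3\}$ by \L uczak \cite{L}, and $\frac1{2k+1}$ for $\{C_3,C_5,\dots,C_{2k+1}\}$ by Letzter and Snyder \cite{LS} and Ebsen and Schacht \cite{ES}. See \cite{HL} for a survey. Disproving a conjecture of Gishboliner, Hurley and Wigderson \cite{GHW}, Bourneuf, Steiner, Thomass\'e and Wigderson \cite{BSTW} recently proved that
\begin{equation}\label{eq:bstw}
\delta_{\hom}(\{C_3,C_5\},\{K_t\})=\frac1{3t}\qquad\text{for every }t\ge3.
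\end{equation}

Their upper bound uses the Regularity Lemma. At minimum degree $(\frac1{3t}+\eps)n$ it gives an image whose size is of tower type in $1/\eps$, and it gives no bound at minimum degree $\frac n{3t}+o(n)$. In the symmetric problem for triangles, some dependence on $\eps$ is unavoidable: the Andr\'asfai graphs have minimum degree greater than $n/3$ and no smaller triangle-free homomorphic image. Our first result shows that the asymmetric problem behaves differently.

\begin{theorem}\label{thm:triangle}
There is a finite triangle-free graph $J$ such that every $n$-vertex $\{C_3,C_5\}$-free graph with minimum degree at least $n/9$ admits a homomorphism to $J$.
\end{theorem}

The same holds for every clique, and even slightly below the threshold. Moreover, once $t\ge5$ there is no need to exclude triangles.

\begin{theorem}\label{thm:C5}
For every $t\ge5$ there is a constant $C$ such that, for every $\gamma\in(0,1]$, every $n$-vertex $C_5$-free graph with minimum degree at least $\frac n{3t}-n^{1-\gamma}$ admits a homomorphism to a $K_t$-free graph on at most $2^{C/\gamma}$ vertices. Furthermore, $\delta_{\hom}(\{C_5\},\{K_t\})=\frac1{3t}$.
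\end{theorem}

For comparison, the coloring theorem of Wang, Wang and Xu \cite{WWX} gives the upper bound $\frac8{41}$ for $t=5$, where the true value is $\frac1{15}$. The range $t\ge5$ is optimal. Indeed, for $t\le4$, attaching a balanced complete bipartite graph to each vertex of $K_t$ gives $C_5$-free graphs that contain $K_t$ and have minimum degree $\frac n{2t}$.

We next turn to arbitrary odd girth, that is, to graphs whose shortest odd cycle is long. For $k\ge2$, call a graph \emph{$k$-tight} if it has odd girth $2k-1$ and every two of its vertices lie on a common cycle of length $2k-1$. The $2$-tight graphs are the cliques $K_t$ with $t\ge3$. The cycle $C_{2k-1}$ is $k$-tight, and the Petersen graph is $3$-tight. The generalized Mycielskians $\Gamma_{k-2}^t$, for which \cite{BSTW} extends \eqref{eq:bstw}, are also $k$-tight \cite[Lemmas 2.1 and 2.6]{BSTW}.

\begin{theorem}\label{thm:main}
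Let $k\ge2$ and let $H$ be a $k$-tight graph on $s$ vertices. There are constants $c,C>0$ such that the following holds for every $\gamma\in(0,1]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $n$-vertex graph of odd girth at least $2k+3$ and minimum degree at least $\frac n{3s}-n^{1-\gamma}$ admits a homomorphism to a $\{C_3,C_5,\dots,C_{2k-3},H\}$-free graph on at most $2^{C/\gamma}$ vertices.
\item If $\gamma\le\frac1{20}$ and $n$ is large enough, then some such graph admits no homomorphism to a $\{C_3,C_5,\dots,C_{2k-3},H\}$-free graph on fewer than $2^{c/\sqrt\gamma}$ vertices.
\end{enumerate}
\end{theorem}

Together, the two parts determine the critical window.

\begin{corollary}\label{cor:window}
Let $k,H,s$ be as above and let $D:\mathbb N\to[0,\infty)$. The following are equivalent.
\begin{itemize}
\item Some finite $\{C_3,C_5,\dots,C_{2k-3},H\}$-free graph receives a homomorphism from every graph of odd girth at least $2k+3$ and minimum degree at least $\frac n{3s}-D(n)$, where $n$ is its number of vertices.
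\item There is $\gamma>0$ such that $D(n)\le n^{1-\gamma}$ for all large $n$.
\end{itemize}
\end{corollary}

We do not close the gap between the exponents $1/\sqrt\gamma$ and $1/\gamma$, and we do not treat graphs $H$ that are not tight. For $k=2$ and $H=K_{1,r}$, the latter problem asks for the minimum degree that forces a $\{C_3,C_5\}$-free graph to be $r$-colorable; see \cite{WWX} for recent bounds.

\subsection{Proof sketch of the upper bound}

Consider the case $H=K_3$, with minimum degree $n/9-D$. The extremal graphs of \cite{BSTW} consist of three complete bipartite graphs $(Y_i,Z_i)$ with $|Y_i|\approx2n/9$ and $|Z_i|\approx n/9$, and a few further vertices, each adjacent to almost half of some $Y_i$.

Suppose that every bounded quotient of our graph contains a triangle. If the partition is suitably refined, walks around this triangle lift to the graph, and two vertices that are three steps apart on such a walk have disjoint neighborhoods. We collect the information given by these lifts in a structure called a \emph{frame}. One frame already forces the graph to resemble the extremal example. In particular, we find pairs of disjoint neighborhoods that cover all but a small number $\sigma$ of the vertices of $Y_i$. Stability only shows that $\sigma$ is a small fraction of $n$, and the main task is to prove that $\sigma=O(D)$.

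The difficulty is that the odd girth condition allows a sparse set of edges between $Y_i$ and $Y_j$. These edges raise degrees without using new vertices, so they could compensate for the $\sigma$ uncovered vertices. However, a frame gives a separator of size $O(\sigma)$ in the graph formed by these edges, and we can force this separator to halve any bounded number of prescribed sets. By Mader's theorem, the average degree of this graph is then much smaller than $\sigma$, up to an additive constant. An exact count now gives $\sigma=O(D)$. When $D=n^{1-\gamma}$, the neighborhoods of $O(1/\gamma)$ random vertices meet every frame, and refining by them removes all triangles from the quotient.

\paragraph*{Relation to earlier work.}
The construction in Section~\ref{sec:lower} is that of \cite{BSTW}, with explicit parameters. The bound $2^{c/\sqrt\gamma}$ rests on an inequality of Frick, Hosseini, Myzelev, Narnapatti and Vasileuski \cite{FHMNV}; our other results do not need it. The count behind Claim~\ref{cl:stability} is a stability version of the count in \cite{BSTW}. Lifting walks through iterated refinements comes from \cite{ES,BSTW}, and deleting the edges of short odd cycles was used in \cite{WWX}. The main new part is the exact analysis in Claims~\ref{cl:partition}--\ref{cl:sigma}.

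\section{Non-existence of small homomorphic images}\label{sec:lower}

This section proves Theorem~\ref{thm:main}(ii). Throughout the paper we use that a closed odd walk contains an odd cycle of at most the same length.

\subsection{Finite Borsuk graphs}

Let $\Sp^d$ be the unit sphere of $\mathbb R^{d+1}$ and let $0<\theta<1$. Fix a maximal set $X\subseteq\Sp^d$ whose points are at pairwise Euclidean distance at least $\theta$. Every point of $\Sp^d$ is at distance less than $\theta$ from $X$, and comparing volumes gives $|X|\le(3/\theta)^{d+1}$. Let $F(d,\theta)$ be the graph on $X$ in which $x$ and $x'$ are adjacent if $\|x+x'\|\le2\theta$. Taking an alternating sum along a walk shows that
\begin{equation}\label{eq:oddwalk}
\|x+x'\|\le2\ell\theta\quad\text{if $x$ and $x'$ are joined by a walk of odd length $\ell$.}
\end{equation}

We use the following consequence of \cite[Theorem 1]{FHMNV} and the Borsuk--Ulam theorem.

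\begin{theorem}[\cite{FHMNV}]\label{thm:flm}
Let $L$ be a finite simplicial complex with $v$ vertices, $f$ facets and a simplicial involution that acts freely on $|L|$. If there is a continuous equivariant map $\Sp^d\to|L|$, then $d=O(\log(2v)\log(2f))$, with an absolute implied constant.
\end{theorem}

The next lemma extends the argument for triangle-free graphs in \cite[Section 4.2]{FHMNV}.

\begin{lemma}\label{lem:borsuk}
If $F(d,\theta)$ has a homomorphism $\psi$ to a $K_s$-free graph $J'$ on $N$ vertices, then $N\ge d+2$ and $d=O(s\log^2N)$.
\end{lemma}

\begin{proof}
For $v\in V(J')$, consider the closed set of points of $\Sp^d$ at distance at most $\theta$ from $\psi^{-1}(v)$. These sets cover $\Sp^d$, and none contains two antipodal points. So $N\ge d+2$ by the covering form of the Borsuk--Ulam theorem (see \cite{Mat}).

For a nonempty clique $Q$ of $J'$, let $U_Q$ be its set of common neighbors. Let $L$ be the complex on $\{v^+,v^-:v\in V(J')\}$ generated by the sets $U_Q^+\cup(V(J')\setminus U_Q)^-$ and their images under the exchange of signs. This exchange acts freely, and $L$ has $2N$ vertices and at most $2N^{s-1}$ facets.

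For $p\in\Sp^d$, let $A(p)=\{\psi(x):\|x-p\|<\theta\}$. The sets $A(p)$ and $A(-p)$ are nonempty and complete to each other. If $Q$ is a maximal clique within $A(-p)$, then $A(p)\subseteq U_Q$ and $A(-p)\cap U_Q=\emptyset$. Hence $A(p)^+\cup A(-p)^-$ is a face of $L$. Normalizing the weights in
\[
p\mapsto\sum_{x\in X}\Big(\max\{0,\theta-\|x-p\|\}\,\psi(x)^++\max\{0,\theta-\|x+p\|\}\,\psi(x)^-\Big)
\]
gives a continuous equivariant map $\Sp^d\to|L|$, and Theorem~\ref{thm:flm} applies.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $d=\lfloor\frac1{4\gamma}\rfloor-1\ge\frac1{8\gamma}$, let $\theta=n^{-2\gamma}$, and let $F=F(d,\theta)$ have vertex set $X$. Then $|X|\le3^{d+1}\sqrt n$. Put $q=\lfloor(n-s|X|)/(3s)\rfloor$, and let $Y$ consist of $2q$ independent uniform points of $\Sp^d$. Say that $x\in X$ \emph{sees} $y\in Y$ if $\langle x,y\rangle>2k\theta$. This has probability $\frac12-O_{d,k}(\theta)$. By Hoeffding's inequality and a union bound, we can fix $Y$ so that every $x$ sees at least $q-O_{d,k}(\theta n+n^{2/3})$ of its points.

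For each $h\in V(H)$, take copies $X_h,Y_h$ of $X,Y$ and a set $Z_h$ of size at least $q$, with $n$ vertices in total. Define $G$ by making $Y_h$ complete to $Z_h$, joining $x_h$ to $y_h$ when $x$ sees $y$, and joining $x_h$ to $x'_{h'}$ when $xx'\in E(F)$ and $hh'\in E(H)$. For large $n$, the minimum degree of $G$ is at least $\frac n{3s}-n^{1-\gamma}$.

Suppose that $G$ has an odd cycle of length at most $2k+1$. By \eqref{eq:oddwalk} with $x=x'$, it is not contained in $\bigcup_hX_h$. Contracting each $X_h$, $Y_h$ and $Z_h$ maps it to a closed walk in the graph obtained from $H$ by attaching a path of length two to every vertex. This walk makes a positive even number of steps outside $H$. Its remaining steps form a closed odd walk in $H$, so there are at least $2k-1$ of them. Thus the cycle consists of a path of length $2k-1$ in $\bigcup_hX_h$ between some $x_h$ and $x'_h$, and a common neighbor $y_h$ of its ends. Then $\langle x+x',y\rangle>4k\theta$, contradicting \eqref{eq:oddwalk}. So $G$ has odd girth at least $2k+3$.

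Let $\phi$ be a homomorphism from $G$ to a $\{C_3,\dots,C_{2k-3},H\}$-free graph $J$. Any two vertices of $H$ are joined by an odd path of length at most $2k-3$, so a homomorphism from $H$ to $J$ would be injective. Hence there is none. Put $\psi(x)=(\phi(x_h))_{h\in V(H)}$, and let $J'$ be the graph on $\psi(X)$ with edges $\psi(x)\psi(x')$ for $xx'\in E(F)$. If $J'$ had a loop or a copy of $K_s$, it would have pairwise adjacent vertices $a^h$, $h\in V(H)$, possibly all equal. Sending $h$ to the $h$-coordinate of $a^h$ would then be a homomorphism from $H$ to $J$. So Lemma~\ref{lem:borsuk} applies to $J'$, which has at most $|V(J)|^s$ vertices. It gives $|V(J)|\ge(d+2)^{1/s}$ and $d=O(s^3\log^2|V(J)|)$, and the latter is the required bound.
\end{proof}

\section{Existence of small homomorphic images}

\subsection{Frames}

Let $G$ be a graph. Write $\omega_\ell(x,y)$ for the number of walks of length $\ell$ from $x$ to $y$, and write $x\perp_\ell y$ if there is none. Thus $x\perp_2y$ means that $N(x)\cap N(y)=\emptyset$, and $x\perp_3y$ means that no edge joins $N(x)$ to $N(y)$.

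Let $s\ge3$, and let $(P_1,\dots,P_s)$ be a tuple of vertex sets, not necessarily distinct. A vertex $x\in P_i$ is \emph{anchored} if, for every $j\ne i$, there are $u,v\in P_j$ with $x\perp_3u$ and $x\perp_4v$. The tuple is a \emph{frame} if, for all $i\ne j$, there are anchored vertices $x,x'\in P_i$ and $y,y'\in P_j$ such that
\begin{equation}\label{eq:frame}
x\perp_2x',\qquad y\perp_2y',\qquad x\perp_3y,\qquad x'\perp_3y'.
\end{equation}
Enlarging the sets of a frame gives another frame. A frame is \emph{subordinate} to a partition of $V(G)$ if each of its sets lies within a part. For a family $\cS$ of vertex sets, a frame is \emph{$\cS$-balanced} if each vertex of $P_1\cup\dots\cup P_s$ is adjacent to at most half of each $S\in\cS$.

\begin{observation}\label{obs:balanced}
For every family $\cS$, there is a partition of $V(G)$ into at most $2^{|\cS|}$ parts such that every frame subordinate to it is $\cS$-balanced.
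\end{observation}

\begin{proof}
Classify each vertex $v$ by the family of those $S\in\cS$ with $|N(v)\cap S|>|S|/2$. Each set of a frame contains two vertices with disjoint neighborhoods, and these cannot both be adjacent to more than half of the same $S$.
\end{proof}

We need two standard tools. The first is a form of weak regularity (cf.\ \cite{FK,LoS}).

\begin{lemma}\label{lem:spectral}
For every $\eta>0$ there is $M_0(\eta)$ with the following property. For every $n$-vertex graph $G$ and every $X\subseteq V(G)$, there is a partition of $V(G)$ into at most $M_0(\eta)$ parts such that any $x,y$ in the same part satisfy
\[
\sum_{w\in X}\big(\omega_2(x,w)-\omega_2(y,w)\big)^2\le\eta^2|X|n^2.
\]
\end{lemma}

\begin{proof}
We may assume that $X\neq\emptyset$. Let $A$ be the $X\times V(G)$ submatrix of the adjacency matrix. The squares of its singular values sum to at most $|X|n$. So the right singular vectors with singular value greater than $\frac\eta2\sqrt{|X|n}$ span a space $U$ of dimension at most $4/\eta^2$. Split the ball of radius $\sqrt n$ in $U$ into $M_0(\eta)$ cells of diameter at most $\frac\eta2\sqrt n$, and classify $x$ by the cell containing the orthogonal projection of $\mathbf 1_{N(x)}$.

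For $x,y$ in the same part, $g=\mathbf 1_{N(x)}-\mathbf 1_{N(y)}$ has norm at most $\sqrt n$, and its projection onto $U$ has norm at most $\frac\eta2\sqrt n$. Treating the components in $U$ and $U^\perp$ separately gives $\|Ag\|\le\eta\sqrt{|X|}\,n$.
\end{proof}

\begin{theorem}[Mader \cite{Mad}]\label{thm:mader}
For every integer $\kappa\ge1$, every graph of average degree at least $4\kappa$ has a $\kappa$-connected subgraph.
\end{theorem}

\subsection{Meeting all frames}

The following proposition is the core of the paper. We write $N(T)=\bigcup_{b\in T}N(b)$.

\begin{proposition}\label{prop:key}
For every $s\ge3$ there is $M$ with the following property. Let $\gamma\in(0,1]$, and let $G$ be an $n$-vertex $\{C_3,C_5\}$-free graph with $n^\gamma\ge M$ and minimum degree at least $\frac n{3s}-n^{1-\gamma}$. Then there are a partition $\cP$ of $V(G)$ into at most $M$ parts and a set $T$ of at most $M/\gamma$ vertices such that the first set of every frame subordinate to $\cP$ meets $N(T)$.
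\end{proposition}

\begin{proof}
Put $V=V(G)$, $\delta=\delta(G)$, $m=\frac n{3s}$ and $D=n^{1-\gamma}$. In this proof, the constants in $O(\cdot)$ depend only on $s$. Fix an integer $r$ that is large in terms of $s$, and set
\[
\eps=2^{-r},\qquad\beta=\eps^3,\qquad\eta=\beta^3.
\]
We choose $M$ last, large in terms of $s$ and $r$. In particular, $1\le D\le\beta n$.

Let $\cP_0$ be given by Lemma~\ref{lem:spectral} with $X=V$. By the Cauchy--Schwarz inequality, if $x,y$ lie in the same part and $z\in V$, then
\begin{equation}\label{eq:stable}
|\omega_3(x,z)-\omega_3(y,z)|\le\eta n^2\qquad\text{and}\qquad|\omega_4(x,z)-\omega_4(y,z)|\le\eta n^3.
\end{equation}

Fix a frame $(P_1,\dots,P_s)$ whose sets are parts of $\cP_0$. A \emph{subframe} is a frame $(Q_1,\dots,Q_s)$ with $Q_i\subseteq P_i$ for all $i$. Let $M_1=2^{2/\eps}M_0(\eta)$. We will find a partition $\cQ$ with at most $M_1$ parts and a set $T'$ of at most $\lceil5/\gamma\rceil$ vertices such that $Q_1$ meets $N(T')$ for every subframe subordinate to $\cQ$. This suffices: there are at most $M_0(\eta)^s$ choices of $(P_1,\dots,P_s)$, so we can let $\cP$ be the common refinement of $\cP_0$ and all the partitions $\cQ$, and let $T$ be the union of the sets $T'$.

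If some partition with at most $M_1$ parts has no subordinate subframe, we take it as $\cQ$, with $T'=\emptyset$. So we may assume that
\begin{equation}\label{eq:star}
\text{every partition of $V$ into at most $M_1$ parts has a subordinate subframe.}\tag{$*$}
\end{equation}

\begin{claim}\label{cl:stability}
There is a partition of $V$ into sets $Y_1,Z_1,\dots,Y_s,Z_s$ such that, for every $i$:
\begin{enumerate}[label=(\alph*)]
\item $|Y_i|=2m\pm O(\beta n)$ and $|Z_i|=m\pm O(\beta n)$;
\item $O(\beta n^2)$ pairs in $Y_i\times Z_i$ are non-adjacent, and $O(\beta n^2)$ edges join $Y_i$ to $V\setminus Z_i$;
\item every vertex of $P_i$ has at least $m-O(\beta n)$ neighbors in $Y_i$.
\end{enumerate}
\end{claim}

\begin{subproof}{cl:stability}
By \eqref{eq:stable} and the definition of a frame, $\omega_3\le2\eta n^2$ and $\omega_4\le2\eta n^3$ on $P_i\times P_j$ for $i\ne j$. The bound on $\omega_3$ also holds for $i=j$, since $\omega_3(x,x)=0$. Choose $x_i,x_i'\in P_i$ with $x_i\perp_2x_i'$, and put
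\[
Y_i^0=N(x_i)\cup N(x_i'),\qquad f_i(v)=|N(v)\cap Y_i^0|,\qquad Z_i^0=\{v:f_i(v)\ge\beta n\}.
\]

Let $x\in P_i$. For every $j$, we have $\sum_{v\in N(x)}f_j(v)=\omega_3(x,x_j)+\omega_3(x,x_j')\le4\eta n^2$, so $|N(x)\cap Z_j^0|=O(\beta n)$. Now let $j\ne i$ and $y\in P_j$, and put $I=N(x)\cap N(y)$. Then
\[
2\eta n^3\ge\omega_4(x,y)\ge\sum_{v}|N(v)\cap I|^2\ge(|I|\delta)^2/n,
\]
so $|I|=O(\beta n)$, and hence $|N(x)\cap Y_j^0|=O(\beta n)$. Finally, $\sum_vf_i(v)f_j(v)\le8\eta n^3$, so $|Z_i^0\cap Z_j^0|\le8\beta n$. Thus any two of the $2s$ sets $Y_i^0,Z_i^0$ share $O(\beta n)$ vertices.

We have $|Y_i^0|\ge2\delta$. Moreover, $\sum_{v\notin Z_i^0}f_i(v)\le\beta n^2$, so
\begin{equation}\label{eq:dense}
|Y_i^0||Z_i^0|\ge\sum_{v\in Z_i^0}f_i(v)\ge|Y_i^0|\delta-\beta n^2,
\end{equation}
and $|Z_i^0|\ge\delta-O(\beta n)$. These $2s$ lower bounds add up to at least $n-O(\beta n)$. Therefore the sets have the sizes stated in (a), and they cover all but $O(\beta n)$ vertices. Changing $O(\beta n)$ vertices in each turns them into a partition. Now (b) follows from \eqref{eq:dense} and the inequality before it. For (c), we showed above that every $x\in P_i$ has $O(\beta n)$ neighbors outside $Y_i$.
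\end{subproof}

By Claim~\ref{cl:stability}(b),
\begin{equation}\label{eq:expand}
\text{if $S\subseteq Y_i$ and $|S|\ge\eps n$, then all but $O(\eps^2n)$ vertices of $Z_i$ have a neighbor in $S$.}
\end{equation}
We now classify every vertex of $G$. For each $i$, let
\begin{itemize}
\item $W_i$ be the set of vertices with at least $\eps n$ neighbors in $Y_i$;
\item $A_i\subseteq W_i$ be the set of vertices with more than $\frac23|Y_i|$ neighbors in $Y_i$;
\item $B_i$ be the set of vertices outside $W_1\cup\dots\cup W_s$ with fewer than $\eps n$ neighbors in $Z_j$ for every $j\ne i$.
\end{itemize}
Let $X$ be the set of vertices that lie in no $A_i$ and no $B_i$.

\begin{claim}\label{cl:partition}
The sets $W_1,\dots,W_s$ are pairwise disjoint, and $A_1,B_1,\dots,A_s,B_s,X$ partition $V$. For every $i$, the symmetric differences $A_i\triangle Z_i$ and $B_i\triangle Y_i$ have size $O(\eps^2n)$, the set $B_i$ is independent, and each of its vertices has $O(\eps n)$ neighbors outside $A_i$.
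\end{claim}

\begin{subproof}{cl:partition}
Suppose that $w\in W_i\cap W_j$ with $i\ne j$. By \eqref{eq:star} and Observation~\ref{obs:balanced}, there is a subframe that is $\{Y_i\setminus N(w),Y_j\setminus N(w)\}$-balanced. A vertex of $Q_i$ has at most $m-\frac\eps2n+O(\beta n)$ neighbors in $Y_i\setminus N(w)$. By Claim~\ref{cl:stability}(c), it has a common neighbor with $w$. The same holds for the vertices of $Q_j$. So every pair in $Q_i\times Q_j$ is joined by a walk of length $4$, although $Q_i$ contains an anchored vertex. Hence the sets $W_i$ are pairwise disjoint.

A vertex of $B_i$ has fewer than $2s\eps n$ neighbors outside $Z_i$, so it is adjacent to more than half of $Z_i$. It follows that the sets $B_i$ are pairwise disjoint and, as $G$ is triangle-free, independent. This gives the partition. By Claim~\ref{cl:stability}(b), the sets $Z_i\setminus A_i$ and $Y_i\setminus B_i$ have size $O(\eps^2n)$. Since the sets $Y_i,Z_i$ also partition $V$, the same bound holds for the symmetric differences. The last assertion follows.
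\end{subproof}

Let $\cQ$ be the partition given by Lemma~\ref{lem:spectral} for this set $X$.

\begin{claim}\label{cl:anchored}
Let $(Q_1,\dots,Q_s)$ be a subframe subordinate to $\cQ$, and let $x\in Q_i$ be anchored. Then $N(x)\subseteq B_i\cup X$ and $|N(x)\cap X|\le|X|/(8s)$. Moreover, no edge joins $N(x)$ to $A_j$ for $j\ne i$.
\end{claim}

\begin{subproof}{cl:anchored}
For $j\ne i$, fix $u_j,v_j\in Q_j$ with $x\perp_3u_j$ and $x\perp_4v_j$. Let $w\in N(x)$. No neighbor of $w$ has a common neighbor with $v_j$. By Claim~\ref{cl:stability}, every vertex of $A_j$ has one, which proves the last assertion. By \eqref{eq:expand}, so do all but $O(\eps^2n)$ vertices of $Z_j$. Hence $w$ has fewer than $\eps n$ neighbors in $Z_j$.

Next, $w\notin W_i$. Otherwise \eqref{eq:expand} gives a vertex of $Z_i$ with neighbors in both $N(x)$ and $N(w)$, and hence a closed walk of length $5$. So either $w\in B_i$, or $w\in W_j$ for some $j\ne i$. In the latter case $N(w)\cap N(u_j)=\emptyset$, so $w$ has at most $m+O(\beta n)$ neighbors in $Y_j$. Then $w\notin A_j$, and $w\in X$ by Claim~\ref{cl:partition}.

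It remains to bound $|N(x)\cap W_j|$ for $j\ne i$. Choose $y,y'\in Q_j$ with $y\perp_2y'$. Their neighborhoods cover all but $O(\beta n)$ vertices of $Y_j$. So every $w\in N(x)\cap W_j$ has $\omega_2(y,w)\ge\eps n/3$ or $\omega_2(y',w)\ge\eps n/3$, whereas $\omega_2(u_j,w)=0$. As $y,y',u_j$ lie in one part of $\cQ$ and $N(x)\cap W_j\subseteq X$, Lemma~\ref{lem:spectral} gives $|N(x)\cap W_j|\le18\eta^2\eps^{-2}|X|$. Summing over $j$ proves the claim.
\end{subproof}

Define
\[
\sigma_i=|B_i|-2\delta+\frac{|X|}{4s}\qquad\text{and}\qquad\sigma=\sigma_1+\dots+\sigma_s.
\]
By Claim~\ref{cl:anchored}, in every subframe subordinate to $\cQ$, any anchored $x,x'\in Q_i$ with $x\perp_2x'$ satisfy
\begin{equation}\label{eq:uncovered}
\big|B_i\setminus(N(x)\cup N(x'))\big|\le\sigma_i.
\end{equation}
Such a subframe exists by \eqref{eq:star}, so $0\le\sigma_i\le\sigma$.

\begin{claim}\label{cl:edges}
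For $i\ne j$, we have $e(B_i,A_j)=O(\eps\sigma n)$ and $e(B_i,B_j)=O(r\eps\sigma n+n)$.
\end{claim}

\begin{subproof}{cl:edges}
Take $x,x'$ as in \eqref{eq:uncovered}. By Claim~\ref{cl:anchored}, at most $\sigma$ vertices of $B_i$ have a neighbor in $A_j$. Each has $O(\eps n)$ such neighbors by Claim~\ref{cl:partition}. This proves the first bound.

Let $\Gamma=G[B_i\cup B_j]$, a bipartite graph of maximum degree $O(\eps n)$. We show that, for every family $\cS$ of at most $1/\eps$ subsets of $V(\Gamma)$, there is a partition $V(\Gamma)=L\cup L'\cup E$ such that:
\begin{itemize}
\item $|E|\le\sigma$, and no edge joins $L$ to $L'$;
\item for every $S\in\cS$, each of $L,L'$ contains at most half of $S\cap B_i$ and at most half of $S\cap B_j$.
\end{itemize}
We call this a \emph{split} for $\cS$. By \eqref{eq:star} and Observation~\ref{obs:balanced}, some subframe subordinate to $\cQ$ is balanced for all the sets $S\cap B_i$ and $S\cap B_j$. Take anchored $x,x'\in Q_i$ and $y,y'\in Q_j$ as in \eqref{eq:frame}, and put
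\[
L=(N(x)\cap B_i)\cup(N(y')\cap B_j),\qquad L'=(N(x')\cap B_i)\cup(N(y)\cap B_j).
\]
By \eqref{eq:frame}, these sets are disjoint and no edge joins them. By \eqref{eq:uncovered}, they miss at most $\sigma_i+\sigma_j\le\sigma$ vertices of $\Gamma$. So we have a split.

Start with $\cS=\{V(\Gamma)\}$, and repeat the following $r$ times: take a split for $\cS$, and replace each $S\in\cS$ by $S\cap L$ and $S\cap L'$, discarding empty sets. We end with a family $\cS$ of at most $2^r=1/\eps$ disjoint sets, each of size at most $\eps n$. Every edge of $\Gamma$ either lies within one of them or meets one of the $r$ sets $E$. There are $O(r\eps\sigma n)$ edges of the second kind.

For $S\in\cS$, let $\kappa_S=\lfloor e(\Gamma[S])/(2|S|)\rfloor$. When $\kappa_S\ge1$, Theorem~\ref{thm:mader} gives a $\kappa_S$-connected subgraph $\Gamma_S$ of $\Gamma[S]$. It has minimum degree at least $\kappa_S$, so it has at least $\kappa_S$ vertices in $B_i$. Take a split $(L,L',E)$ for the vertex sets of these subgraphs. If $E$ contained fewer than $\kappa_S/2$ vertices of $\Gamma_S$, then $\Gamma_S-E$ would be connected, and so would lie within $L$ or within $L'$. That side would contain more than half of $V(\Gamma_S)\cap B_i$, which is impossible. Hence $\sum_S\kappa_S\le2|E|\le2\sigma$, and
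\[
\sum_{S\in\cS}e(\Gamma[S])\le\sum_{S\in\cS}2(\kappa_S+1)|S|\le4\eps\sigma n+2n.
\]
This proves the second bound.
\end{subproof}

\begin{claim}\label{cl:sigma}
We have $\sigma=O(D)$.
\end{claim}

\begin{subproof}{cl:sigma}
By Claim~\ref{cl:partition}, $|B_i|\ge m$. Averaging the degrees over $B_i$ and using Claim~\ref{cl:edges} gives
\[
\delta\le|A_i|+\frac{e(B_i,X)}{|B_i|}+O(r\eps\sigma+1).
\]
A vertex $w\in X$ lies in no $A_i$ and in at most one $W_i$. So, by Claim~\ref{cl:partition},
\[
\sum_i\frac{|N(w)\cap B_i|}{|B_i|}\le\frac23+O(\eps)\le\frac34.
\]
Summing over $i$, we obtain $s\delta\le\sum_i|A_i|+\frac34|X|+O(r\eps\sigma+1)$. By definition, $2s\delta+\sigma=\sum_i|B_i|+\frac14|X|$. Adding these two relations gives
\[
3s\delta+\sigma\le n+O(r\eps\sigma+1).
\]
Since $3s\delta\ge n-3sD$, $D\ge1$, and $r\eps=r2^{-r}$ is small in terms of $s$, the claim follows.
\end{subproof}

As $n^\gamma\ge M$, Claim~\ref{cl:sigma} gives $\sigma/|B_1|=O(n^{-\gamma})\le n^{-\gamma/2}$. Let $T'$ consist of $\lceil5/\gamma\rceil$ independent uniform vertices of $B_1$. If two vertices $x,x'$ satisfy $|B_1\setminus(N(x)\cup N(x'))|\le\sigma$, then $T'$ misses $N(x)\cup N(x')$ with probability at most $n^{-5/2}$. There are at most $n^2$ such pairs, so we can fix $T'$ for which this never happens. By \eqref{eq:uncovered}, the first set of every subframe subordinate to $\cQ$ contains such a pair, and therefore meets $N(T')$.
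\end{proof}

\subsection{Lifting frames from a quotient}

For a partition $\cR$ of the vertices of a graph $G$, the \emph{quotient} $G/\cR$ has vertex set $\cR$, with two parts adjacent if some edge of $G$ joins them. A part that is not independent carries a loop.

Fix $k\ge2$ and $s\ge3$. An \emph{obstruction} in a graph, possibly with loops, is a tuple $(R_1,\dots,R_s)$ of vertices, not necessarily distinct, with the following property. For all $i\ne j$, there is an even $a\in[2,2k-2]$ such that $R_i$ and $R_j$ are joined by walks of lengths $a$ and $2k-1-a$. Homomorphisms map obstructions to obstructions. The vertices of a $k$-tight graph on $s$ vertices form an obstruction. A loop or an odd cycle of length at most $2k-3$ gives a constant obstruction, with $a=2$. So it suffices to find a small quotient without obstructions.

The next lemma prepares the $C_5$-free case (cf.\ \cite[Section 2]{WWX}).

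\begin{lemma}\label{lem:clean}
Let $\widehat G$ be a $C_5$-free graph on $n>64s^2$ vertices with minimum degree at least $\frac n{4s}$. Let $G$ be obtained by deleting every edge that lies in a triangle. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\delta(G)\ge\delta(\widehat G)-16s$;
\item if distinct vertices $x,y$ are joined in $\widehat G$ by a walk of length $\ell\in\{1,2,3\}$, then $x\perp_{5-\ell}y$ in $G$;
\item $\chi(\widehat G)\le n/\delta(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a vertex $v$. For each deleted edge $vb$, choose a triangle $v\,b\,a(b)$. Let $vb,vc$ be distinct deleted edges with $c\ne a(b)$. A common neighbor $z\notin\{v,a(b)\}$ of $b$ and $c$ would give the $5$-cycle $v\,a(b)\,b\,z\,c$. So $b$ and $c$ have at most two common neighbors, unless $a(b)=c$ and $a(c)=b$. These exceptional pairs form a matching. If $16s$ edges at $v$ were deleted, we would thus find $8s$ vertices, any two of which have at most two common neighbors. Their neighborhoods would cover at least $2n-64s^2>n$ vertices.

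(b) Otherwise the two walks form a closed walk of length $5$. It is not a cycle, so three consecutive steps of it form a triangle. None of these steps is an edge of $G$. Hence they are exactly the steps of the given walk, and $x=y$.

(c) Take a maximal set of vertices whose neighborhoods in $G$ are pairwise disjoint. It has at most $n/\delta(G)$ elements. Color each vertex by an element with which it has a common neighbor in $G$. This properly colors $\widehat G$, by (b) with $\ell=1$.
\end{proof}

\begin{lemma}\label{lem:lift}
Suppose that one of the following holds:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $\widehat G=G$ has odd girth at least $2k+3$;
\item $k=2$, $s\ge5$, the graphs $\widehat G,G$ are as in Lemma~\ref{lem:clean}, and $\chi(\widehat G)\le4s$.
\end{enumerate}
Then every partition $\cP$ of $V(G)$ has a refinement $\cP^*$, of size bounded in terms of $|\cP|$, $k$ and $s$, with the following property. For every obstruction $(R_1,\dots,R_s)$ in $\widehat G/\cP^*$, the parts of $\cP$ containing $R_1,\dots,R_s$ form a frame in $G$.
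\end{lemma}

\begin{proof}
In this proof, adjacency and walks refer to $\widehat G$, while the relations $\perp_\ell$ refer to $G$. In case (I), let $\cP^0=\cP$. In case (II), let $\cP^0$ be the common refinement of $\cP$ and a proper $4s$-coloring of $\widehat G$. Obtain $\cP^{h+1}$ from $\cP^h$ by splitting each part according to the set of parts of $\cP^h$ in which a vertex has neighbors. Let $\cP^*=\cP^{6k}$.

For $R\in\cP^*$, let $R^h$ be the part of $\cP^h$ containing $R$. If $R$ and $S$ are adjacent in $\widehat G/\cP^*$, then some vertex of $R^{h+1}$ has a neighbor in $S^h$, and hence every vertex of $R^{h+1}$ has one. So for $h\ge\ell$, a walk of length $\ell$ from $R$ to $S$ \emph{lifts} to a walk of length $\ell$ from any given vertex of $R^h$ to a vertex of $S^{h-\ell}$. Given an obstruction, it suffices to show that $(R_1^0,\dots,R_s^0)$ is a frame.

\emph{Case (I).} Let $i\ne j$, and let $a$ be as in the definition of an obstruction. From any $x\in R_i^{2k-2}$, we can lift the walks of lengths $a$ and $2k-1-a$ to walks ending at some $u,v\in R_j^0$. Both $a+3$ and $2k-1-a+4$ are odd and at most $2k+1$, so $x\perp_3u$ and $x\perp_4v$. Thus every vertex of $R_i^{2k-2}$ is anchored.

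Now go from $R_i$ to $R_j$ in $a$ steps, back in $2k-1-a$ steps, and to $R_j$ again in $a$ steps. Lift this walk from a vertex $x\in R_i$, and let $y,x',y'$ be the ends of its three segments. The walk has length at most $4k-3$, so all four vertices are anchored. The pairs $x,x'$ and $y,y'$ are joined by walks of length $2k-1$, and the pairs $x,y$ and $x',y'$ by walks of length $a$. This gives \eqref{eq:frame}.

\emph{Case (II).} The parts $R_1,\dots,R_s$ are pairwise adjacent and the parts of $\cP^0$ are independent. So the sets $R_1^0,\dots,R_s^0$ are pairwise disjoint. For $j\ne i$, each vertex of $R_i^2$ has walks of lengths $1$ and $2$ to $R_j^0$, so it is anchored by Lemma~\ref{lem:clean}(b). By symmetry, it suffices to verify \eqref{eq:frame} for $i=1$ and $j=2$. Choose adjacent vertices $p\in R_1$ and $q\in R_2$.

Suppose first that $p$ and $q$ have no common neighbor in $R_h^4$ for some $h\in\{3,5\}$. Choose neighbors $c,c'\in R_h^4$ of $p,q$ respectively, a neighbor $q'\in R_2^3$ of $c$, and a neighbor $p'\in R_1^3$ of $c'$. Since $c$ is not adjacent to $q$ and $c'$ is not adjacent to $p$, we have $q'\ne q$ and $p'\ne p$. Applying Lemma~\ref{lem:clean}(b) to the walks $pqc'p'$, $qpcq'$, $pcq'$ and $p'c'q$ gives \eqref{eq:frame} for $(x,x',y,y')=(p,p',q',q)$.

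Otherwise, $p$ and $q$ have common neighbors $c\in R_3^4$ and $c''\in R_5^4$. Choose a neighbor $c'\in R_4^3$ of $c$, and neighbors $p'\in R_1^2$ and $q'\in R_2^2$ of $c'$. If $p'=p$, then $p\,c'\,c\,q\,c''$ is a $5$-cycle. So $p'\ne p$, and likewise $q'\ne q$. The walks $pcc'p'$, $qcc'q'$, $pcq$ and $p'c'q'$ give \eqref{eq:frame} for $(x,x',y,y')=(p,p',q,q')$.
\end{proof}

\subsection{Proof of the upper bounds}

\begin{proposition}\label{prop:upper}
For all $k\ge2$ and $s\ge3$ there is $C$ with the following property. Let $\gamma\in(0,1]$, and let $\widehat G$ be an $n$-vertex graph with minimum degree at least $\frac n{3s}-n^{1-\gamma}$. Suppose that $\widehat G$ has odd girth at least $2k+3$, or that $k=2$, $s\ge5$ and $\widehat G$ is $C_5$-free. Then $\widehat G$ has a quotient with at most $2^{C/\gamma}$ vertices and no obstruction.
\end{proposition}

\begin{proof}
Let $M'$ be large in terms of $s$. The graph $\widehat G$ itself has no obstruction, since it has no closed walk of length $2k-1$ in the first case and no $K_s$ in the second. So if $n\le(M')^{1/\gamma}$, the partition into singletons works. Assume that $n^\gamma>M'$.

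In the first case let $G=\widehat G$, and in the second let $G$ be as in Lemma~\ref{lem:clean}. Then $G$ is $\{C_3,C_5\}$-free, and
\[
\delta(G)\ge\frac n{3s}-n^{1-\gamma}-16s\ge\frac n{3s}-n^{1-\gamma/2}\ge\frac n{4s}.
\]
In particular, Lemma~\ref{lem:lift} applies, using Lemma~\ref{lem:clean}(c) in the second case. Let $\cP$ and $T$ be given by Proposition~\ref{prop:key} for $G$ and $\gamma/2$. Below, neighborhoods are taken in $G$.

Let $\cP_T$ be the common refinement of $\cP$ and $\{N(T),V(G)\setminus N(T)\}$. For $b\in T$, let $\cP_b=\{N(b),V(G)\setminus N(b)\}$. Let $\cR$ be the common refinement of $\cP_T^*$ and all the partitions $\cP_b^*$. These are at most $1+2M/\gamma$ partitions, each of size bounded in terms of $k$ and $s$. So $|\cR|\le2^{C/\gamma}$ for a suitable $C$.

Suppose that $(R_1,\dots,R_s)$ is an obstruction in $\widehat G/\cR$. It projects to an obstruction in $\widehat G/\cP_T^*$ and in every $\widehat G/\cP_b^*$. By Lemma~\ref{lem:lift} and Proposition~\ref{prop:key}, the part of $\cP_T$ containing $R_1$ meets $N(T)$, and hence lies within $N(T)$. So $R_1\subseteq N(b)$ for some $b\in T$. By Lemma~\ref{lem:lift} for $\cP_b$, the set $N(b)$ is the first set of a frame. It therefore contains two vertices with no common neighbor. But both are adjacent to $b$, a contradiction.
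\end{proof}

It remains to collect the statements from the introduction.

\begin{proof}[Proof of Theorems~\ref{thm:triangle}, \ref{thm:C5}, \ref{thm:main}(i) and Corollary~\ref{cor:window}]
A quotient without obstructions is a loopless homomorphic image that has odd girth at least $2k-1$ and contains no $k$-tight graph on $s$ vertices. So Proposition~\ref{prop:upper} gives Theorem~\ref{thm:main}(i) and the first assertion of Theorem~\ref{thm:C5}.

All the forbidden graphs are connected. Hence, for fixed $\gamma$, a single target is obtained by taking the disjoint union of all permitted graphs on at most $2^{C/\gamma}$ vertices. With $\gamma=1$, this gives Theorem~\ref{thm:triangle} and the bound $\delta_{\hom}(\{C_5\},\{K_t\})\le\frac1{3t}$ for $t\ge5$. The reverse inequality follows from \eqref{eq:bstw}.

The same union shows that the second statement of Corollary~\ref{cor:window} implies the first, since each of the finitely many small graphs can serve as its own image. If the second statement fails, then for every $\gamma>0$ we have $D(n)>n^{1-\gamma}$ for infinitely many $n$. The graphs of Section~\ref{sec:lower} then require images of size at least $(8\gamma)^{-1/s}$. As $\gamma$ is arbitrary, no finite target exists.
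\end{proof}

\end{document}
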